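\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\covgon}{\operatorname{cov.gon}}
\newcommand{\conngon}{\operatorname{conn.gon}}

\newtheorem{proposition}{Proposition}[chapter]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}

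\title{Dominant elementary transformations and the gonality of moduli
spaces of vector bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be any smooth complex projective surface. We show that a general
stable bundle of rank $r\geq2$ on $S$ with large $c_2$ is an elementary
transformation of another general stable bundle, along a general member of a
linear system that does not depend on $c_2$.

It follows that the moduli spaces are swept out by curves of one fixed genus.
Their covering gonality is at most $r^g$, where $g$ is the genus of the curves
in the linear system. This holds even when the moduli spaces are of general
type.

If $p_g(S)>0$, curves through two general points behave differently. Their
least gonality grows at least linearly and at most exponentially with $c_2$.
\end{abstract}

\tableofcontents

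\chapter{Introduction}

We work over the complex numbers. Fix a smooth connected projective surface $S$,
an ample divisor $H$ and a rank $r\geq 2$. Let $\FM(L,c_2)$ be the moduli space
of $H$-semistable torsion free sheaves of rank $r$ with determinant $L$ and
second Chern class $c_2$. Gieseker and Li \cite{GL} and O'Grady \cite{O} proved
that it is irreducible when $c_2$ is large. It then makes sense to speak of
\emph{the} general stable bundle, and to ask how it can be constructed and
deformed.

The usual way of raising $c_2$ is to replace a sheaf $E$ by the kernel of a
surjection $E\to\SO_p$ onto a point. This is, for instance, the inductive step
in G\'omez's proof of irreducibility on $K3$ surfaces \cite{Go}. In rank one it
reaches the general point of the moduli space, since a general set of $n+1$
points is a general set of $n$ points together with one more. In higher rank
the kernel is never locally free, so it only reaches the boundary.

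Our first theorem gives an operation that does reach the general point. We
replace the point $p$ by a curve $D$, and $\SO_p$ by a line bundle on $D$. The
class of the curve stays fixed while $c_2$ tends to infinity.

\begin{thmI}
Let $\Lambda$ be a linear system on $S$ whose general member $D$ is a smooth
connected curve of genus $g$. Let $t$ be an integer, put
$u=rt-L\cdot D-(r-1)(g-1)$, and assume
\[
u\geq 1,\qquad u+(r-1)K_S\cdot D\leq\dim\Lambda. \tag{$*$}
\]
Let $c_2$ be sufficiently large. Consider the kernels of all surjections
$E\to T$, where $(E,D)$ is general in $\FM(L,c_2)\times\Lambda$ and $T$ is a
line bundle of degree $t$ on $D$. These kernels are stable, and they are dense
in $\FM(L-D,\,c_2+t-L\cdot D)$.
\end{thmI}

The second inequality in $(*)$ cannot be weakened: if it fails, the kernels
depend on too few parameters.

Theorem I has consequences for the birational geometry of the moduli space. The
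\emph{gonality} of a curve is the least degree of a map from its normalization
to $\PP^1$. The \emph{covering gonality} of a variety is the least gonality of a
curve through a general point. The \emph{connecting gonality} is the least
gonality of an irreducible curve through two general points. They measure the
failure of the variety to be uniruled and rationally connected, respectively
\cite{BDELU,CM}.

Li \cite{Li} proved that in rank two, under some hypotheses, the moduli spaces
on a surface of general type are themselves of general type. Their dimension
tends to infinity with $c_2$, so one might expect the curves that cover them to
become more and more complicated. This does not happen.

\begin{thmII}
Let $D\subset S$ be a smooth connected curve of genus $g$ such that
\[
\dim|D|\geq (r-1)K_S\cdot D+r .
\]
For every $H$ and $L$, and all sufficiently large $c_2$, a general point of
$\FM(L,c_2)$ lies on an irreducible curve of geometric genus $(g-1)r^g+1$ and of
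gonality at most $r^g$. In particular
\[
\covgon\FM(L,c_2)\leq r^g .
\]
\end{thmII}

Every surface contains such a curve $D$, because the left hand side of the
hypothesis grows quadratically with the multiples of an ample divisor and the
right hand side linearly. On $\PP^2$ we can take a line, and we obtain rational
curves. In rank two on a $K3$ double plane we can take $g=2$, and we obtain
curves of genus $5$. In rank two on a quintic surface we can take a cubic
section, of genus $31$.

For curves through two points there is no such bound.

\begin{thmIII}
Assume that $p_g(S)>0$. There are constants $b$ and $C$, independent of $c_2$,
such that for all sufficiently large $c_2$
\[
rc_2-b\ \leq\ \conngon\FM(L,c_2)\ \leq\ C^{c_2}.
\]
In particular the degree of irrationality of $\FM(L,c_2)$ is at least $rc_2-b$.
\end{thmIII}

The curves in theorem II are analogues for surfaces of the Hecke curves of
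Narasimhan and Ramanan \cite{NR}. Elementary transformations along curves go back
to Maruyama \cite{Ma}. On ruled and elliptic surfaces, transformations along
fibers are a standard way of describing the general bundle \cite{F}. The closest
earlier work on arbitrary surfaces is that of Gieseker--Li and O'Grady. They
move a bundle by varying a quotient of its restriction to a curve, starting
from bundles whose restriction is unstable, in order to reach the boundary of
the moduli space. We use the same kind of deformation. What is new here is the
dominance, with a fixed linear system, and its consequences. We know of no
earlier bound for the covering gonality that is independent of $c_2$ on an
arbitrary surface.

Our results fall short of a complete description of these invariants. We do not
know the true order of growth in theorem III, and we prove no lower bound to go
with theorem II. The irreducibility of the moduli space is used, and is not
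reproved.

\chapter{Preliminaries}

\section{Measures of irrationality}

Let $X$ be an irreducible variety of dimension $n>0$. Its degree of
irrationality $\irr X$ is the least degree of a dominant rational map
$X\dashrightarrow\PP^n$. The numbers $\covgon X$, $\conngon X$ and $\irr X$ are
birational invariants.

\begin{lemma}\label{dominate}
If an irreducible variety $B$ dominates $X$, then $\conngon X\leq\irr B$.
\end{lemma}

\begin{proof}
Take a map $B\dashrightarrow\PP^m$ of degree $\irr B$. By Bertini's theorem, two
general points of $B$ lie on the irreducible inverse image of a general line.
This curve has gonality at most $\irr B$. So does its image in $X$, because a
nonconstant map of curves does not increase gonality.
\end{proof}

We will use the following standard reformulation, which comes from the
countability of the components of the Hilbert scheme (see \cite{BDELU}). Let $X$
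be smooth and projective, and let $k=\conngon X$. Then there are a smooth family
$\SC\to R$ of connected projective curves over a smooth irreducible variety, a
finite $R$-morphism $\pi$ of degree $k$, and a morphism $f$,
\begin{equation}\label{family}
\pi:\SC\to R\times\PP^1,\qquad f:\SC\to X,
\end{equation}
such that $\SC\times_R\SC\to X\times X$ is dominant.

\section{Moduli space of torsion free sheaves}

We write $\mu$ for the slope with respect to $H$, and $\ad E$ for the sheaf of
traceless endomorphisms of $E$. The following theorem collects results of
\cite{GL} and \cite{O}. An account is given in \cite[Chapter 9]{HL}, where item
(b) follows from theorem 9.1.1.

\begin{theorem}[Gieseker--Li, O'Grady]\label{glo}
Fix line bundles $L$ and $N$ and a real number $e$. For $c_2$ sufficiently large,
$\FM(L,c_2)$ is nonempty and irreducible, of dimension
\[
2rc_2-(r-1)L^2-(r^2-1)\chi(\SO_S).
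\]
Its general point is a vector bundle $E$ such that

(a) $H^0(\ad E\otimes N)=0$;

(b) $\mu(E')<\mu(E)-e$ for every subsheaf $E'\subset E$ of rank between $1$ and
$r-1$.
\end{theorem}

Let $\Lambda$ be as in theorem I, and let $\Lambda^0$ be the open set of its
smooth connected members. We will always take $c_2$ large enough that a general
$E$ satisfies (a) for $N=\SO_S(D)$ and for $N=K_S(D)$, and satisfies (b) for
$e=D\cdot H$.

The stack of vector bundles of given rank and determinant on a smooth connected
curve is smooth and irreducible. A \emph{general} bundle on a curve means a
general point of this stack. Let $\SB$ be the stack of pairs $(D,V)$, where
$D\in\Lambda^0$ and $V$ is a bundle of rank $r$ on $D$ with an isomorphism
$\det V\cong L|_D$. It is smooth over $\Lambda^0$ with irreducible fibers, so it
is irreducible. It does not depend on $c_2$.

\begin{lemma}\label{restrict}
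Let $c_2$ be sufficiently large. For any nonempty open substack $\SU\subset\SB$,
a general $(E,D)\in\FM(L,c_2)\times\Lambda$ satisfies $(D,E|_D)\in\SU$.
\end{lemma}

\begin{proof}
By (a) and Serre duality, $H^2(\ad E(-D))=0$ and $H^2(\ad E)=0$. Hence the
deformations of $E$ with fixed determinant are unobstructed, and
$H^1(\ad E)\to H^1(\ad E|_D)$ is surjective. The restriction morphism to $\SB$ is
therefore smooth at $(E,D)$. Its source and target are irreducible, so it is
dominant.
\end{proof}

All the properties of $(D,V)$ considered below are constructible. If one of them
holds for a general $V$ on each $D$, then it holds on a nonempty open substack
of $\SB$, and lemma \ref{restrict} applies to it.

\section{Elementary transformations}

Let $E$ be a vector bundle in $\FM(L,c_2)$ and let $D\in\Lambda^0$. Let
$q:E|_D\to T$ be a surjection onto a line bundle of degree $t$, with kernel $G$.
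Define $F$ by
\[
0\to F\to E\to T\to 0 .
\]
If $z$ is a local equation of $D$, then in suitable local frames the inclusion
is $\operatorname{diag}(z,1,\dots,1)$. Thus $F$ is locally free, and there is an
exact sequence
\begin{equation}\label{reverse}
0\to T(-D)\to F|_D\to G\to 0 .
\end{equation}
The kernel of $F\to G$ is $E(-D)$. Therefore $F$, the curve $D$ and the line
subbundle $T(-D)\subset F|_D$ determine $E$ and $q$.

We have $\det F=L-D$ and $c_2(F)=c_2+t-L\cdot D$. From now on we write
\[
\FM=\FM(L,c_2),\qquad \FM'=\FM(L-D,\,c_2+t-L\cdot D).
\]
Since $\mu(F)=\mu(E)-D\cdot H/r$, item (b) shows that for general $E$ every such
$F$ is slope stable. For large $c_2$, theorem \ref{glo} and the adjunction
formula give
\begin{equation}\label{dimdiff}
\dim\FM'-\dim\FM=2rt-2L\cdot D-(r-1)D^2=2u+(r-1)K_S\cdot D .
\end{equation}

\chapter{Line bundle quotients of a general bundle on a curve}

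In this chapter $D$ is any smooth connected projective curve of genus $g$, and
$V$ is a vector bundle of rank $r\geq2$ on $D$. Let $Q_t(V)$ be the Quot scheme
of subsheaves of $V^\vee$ of rank one and degree $-t$. Its points are the nonzero
maps $q:V\to T$ to line bundles of degree $t$, up to isomorphism. Its expected
dimension is
\[
u=\chi(V^\vee\otimes T)+g-1=rt-\deg V-(r-1)(g-1).
\]
The next proposition is essentially known; see Ghione \cite{Gh} and Oxbury
\cite{Ox}. The connectedness comes from an ampleness property, as in the theorem
of Fulton and Lazarsfeld \cite{FL}. We include a proof in the form that we need.

\begin{proposition}\label{quot}
Fix $t$, and let $V$ be general with given determinant.

(a) $Q_t(V)$ is smooth of pure dimension $u$. It is empty if $u<0$.

(b) If $u\geq1$, it is nonempty and irreducible.

(c) If $u=1$, it has genus $(g-1)r^g+1$ and gonality at most $r^g$.
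\end{proposition}

\begin{proof}
Let $Z\subset D$ be a reduced divisor of large degree. The nonzero maps
$V\to T(Z)$, up to scalars, form a projective bundle $P\to\Pic^t(D)$ of total
dimension $n=u+r\deg Z$. Inside $P$, the scheme $Q_t(V)$ is defined by the
$r\deg Z$ equations that say that the map vanishes on $Z$.

(a) Let $V$ vary in a family over a smooth variety $R$ whose Kodaira--Spencer
map onto $H^1(\ad V)$ is everywhere surjective. Consider the derivative of our
equations at a solution $q$. Along the fiber of the projective bundle, its
cokernel is $H^1(V^\vee\otimes T)$. The tangent space of $R\times\Pic^t(D)$ maps
to this cokernel, up to signs, through
\[
H^1(\ad V)\oplus H^1(\SO_D)=H^1(\End V)\longrightarrow H^1(V^\vee\otimes T),
\]
where the arrow is induced by composition with $q$. The arrow is surjective,
because $\End V\to V^\vee\otimes T$ has torsion cokernel. So the total space of
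the family of schemes $Q_t(V)$ is smooth of dimension $\dim R+u$. Now (a)
follows from generic smoothness.

(b) Normalize the Poincar\'e bundle at a point of $D$, and put
$x=c_1(\SO_P(1))$. For $p\in D$ and $0\neq v\in V_p$, the condition $q(v)=0$
defines a divisor $\Xi_v\subset P$ numerically equivalent to $x$.

We claim that $x$ is ample. Let $Y\subset P$ be an irreducible subvariety of
positive dimension. Suppose first that two points $q_0,q_1\in Y$ have different
kernels. For a general $p$, choose $v\in V_p$ with $q_0(v)=0\neq q_1(v)$.
Suppose instead that all points of $Y$ have the same kernel. Then their divisors
of zeros must vary. Choose a point $p$ that lies on some of these divisors but
not on all, and a vector $v\in V_p$ outside the common kernel.

In both cases $\Xi_v$ meets $Y$ and does not contain it. By induction on the
dimension, $x^{\dim Y}\cdot Y>0$. The claim follows from the Nakai--Moishezon
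criterion.

The scheme $Q_t(V)$ is an intersection of $n-u$ of the divisors $\Xi_v$, so it
is nonempty. By (a) it is a smooth complete intersection of positive dimension.
The Koszul complex and Kodaira vanishing give $h^0(\SO_{Q_t(V)})=1$, so it is
irreducible.

(c) Let $\theta$ be the class of the theta divisor. The variety $P$ is the bundle
of lines in a vector bundle of rank $n-g+1$. By Grothendieck--Riemann--Roch, the
total Chern class of this vector bundle is $e^{-r\theta}$. Using $\theta^g=g!$,
we get
\[
x^n=r^g,\qquad x^{n-1}\theta=g\,r^{g-1},\qquad K_P\equiv-(n-g+1)x+r\theta .
\]
By adjunction, the canonical bundle of $Q_t(V)$ has degree
\[
\big((g-2)x+r\theta\big)\,x^{n-1}=(2g-2)r^g .
\]
This gives the genus.

By (a), $Q_{t-1}(V)$ is empty. Hence every $q\in Q_t(V)$ is surjective, and
different points have different kernels. For a general $p\in D$, the morphism
$q\mapsto[q(p)]$ from $Q_t(V)$ to the space of lines in $V_p^\vee$ is therefore
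nonconstant. The hyperplane class pulls back to $x$, which has degree $r^g$ on
$Q_t(V)$. A linear projection gives a map to $\PP^1$ of degree at most $r^g$.
\end{proof}

\begin{corollary}\label{curves}
Let $V$ be general with given determinant, and let $u\geq1$. Then a general point
of $Q_t(V)$ lies on a smooth connected curve of genus $(g-1)r^g+1$ and of
gonality at most $r^g$.
\end{corollary}

\begin{proof}
Fix distinct points $p_1,\dots,p_{u-1}\in D$. Let $\Pi$ be the variety of tuples
$v=(v_i)$ of lines $v_i\subset V_{p_i}$. Let $V'\supset V$ be the bundle whose
sections may have a simple pole at $p_i$ in the direction $v_i$. A map
$q:V\to T$ extends to $V'$ if and only if it kills every $v_i$. So $Q_t(V')$ is
the fiber over $v$ of
\[
I=\{(q,v): q(v_i)=0\text{ for all }i\}\subset Q_t(V)\times\Pi .
\]

To give $(V,v)$ is the same as to give $V'$ and a hyperplane in each $V'_{p_i}$.
Hence $V'$ is general when $(V,v)$ is. The expected dimension of $Q_t(V')$ is
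$1$. By proposition \ref{quot}, the general fiber of $I\to\Pi$ is a curve of the
required kind. Since $I\to Q_t(V)$ is surjective, it remains to check that $I$ is
irreducible.

Every component of $I$ has codimension at most $u-1$ in $Q_t(V)\times\Pi$. The
maps $q$ that vanish at $j$ given points $p_i$ form a copy of $Q_{t-j}(V)$, which
is empty or has codimension $jr$. Thus the part of $I$ where $q$ vanishes at
exactly $j>0$ of the points has codimension at least $jr+u-1-j>u-1$, and it
contains no component. The part where $j=0$ is a bundle over an open subset of
$Q_t(V)$ with fiber $(\PP^{r-2})^{u-1}$, so it is irreducible.
\end{proof}

\chapter{Dominance of elementary transformations}

In this chapter we prove theorem I. We keep its notation and assume $(*)$.

\bigskip
\noindent\textbf{Outline of the proof of theorem I}
\bigskip

The triples $(E,D,q)$ depend on $\dim\FM+\dim\Lambda+u$ parameters. We have to
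bound the number of parameters of the triples that give the same kernel $F$.
By (\ref{reverse}), such a triple is determined by a lift of $D$ to the
projective bundle of $F$. The normal bundle of the lift turns out to be a twist
of $E|_D$. So the bound that we need is a property of the pair $(E|_D,q)$ alone,
and $c_2$ no longer appears in it. By lemma \ref{restrict}, it is enough to
construct one pair on the curve with this property. We do this first.

\section{The main lemma}

Let $D\in\Lambda^0$, and let $W\subset H^0(\SO_D(D))$ be the tangent space to
$\Lambda$ at $D$. Let $q:V\to T$ be a surjection onto a line bundle, with kernel
$G$. Twisting by $T^\vee(D)$, we obtain
\begin{equation}\label{normal}
0\to G\otimes T^\vee(D)\to V\otimes T^\vee(D)\to\SO_D(D)\to0 .
\end{equation}

\begin{definition}
The surjection $q$ is transverse if the coboundary map of \textup{(\ref{normal})}
sends $W$ onto $H^1(G\otimes T^\vee(D))$.
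\end{definition}

This is an open condition in families, because $H^1$ on a curve commutes with
base change.

\begin{lemma}\label{main}
A general bundle $V$ of rank $r$ and determinant $L|_D$ has a transverse quotient
of degree $t$.
\end{lemma}

\begin{proof}
It is enough to find one such bundle $V$, with a transverse quotient for which
$H^1(G^\vee\otimes T)=0$. Indeed, this vanishing implies that the quotient
extends to all small deformations of $V$.

Write $u=u_1+\dots+u_{r-1}$, with integers $u_i\geq0$ that differ by at most one.
Let $A_i$ be a general line bundle of degree $g-1+u_i$, and put
$A=\bigoplus A_i$. Then $H^1(A)=0$. No two of the numbers $u_i+K_S\cdot D$ have
opposite signs, so the space $U=H^0(A\otimes K_S|_D)$ has dimension
\[
h=\sum_i\max(0,\,u_i+K_S\cdot D)=\max\big(0,\,u+(r-1)K_S\cdot D\big).
\]
By $(*)$ we have $h\leq\dim W$.

The line bundle $L|_D\otimes\det A$ has degree $rt$. Let $T$ be an $r$-th root of
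it, and put $G=A^\vee\otimes T$. Every extension $V$ of $T$ by $G$ has determinant
$L|_D$, and $H^1(G^\vee\otimes T)=H^1(A)=0$. It remains to choose the extension
class
\[
\varepsilon\in H^1(A^\vee)=H^0(A\otimes\omega_D)^\vee .
\]

Since $\omega_D=K_S(D)|_D$, the space $H^1(A^\vee(D))$ is dual to $U$. The
coboundary map is multiplication by $\varepsilon$. So the quotient is transverse
exactly when no nonzero $s\in U$ satisfies $\varepsilon(sw)=0$ for all $w\in W$.

Choose general points $p_1,\dots,p_h\in D$, and trivialize $\SO_D(D)$ at these
points. Choose a general linear form $\xi_j$ on the fiber of $A\otimes K_S$ at
each $p_j$. Then $s\mapsto(\xi_j(s(p_j)))_j$ is an isomorphism $U\to\CC^h$. The
map $w\mapsto(w(p_j))_j$ is a surjection $W\to\CC^h$, because $h\leq\dim W$. Let
$\varepsilon$ be the sum of the functionals given by $\xi_j$ at $p_j$, so that
\[
\varepsilon(sw)=\sum_{j=1}^h\xi_j(s(p_j))\,w(p_j).
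\]
If this vanishes for all $w\in W$, then every $\xi_j(s(p_j))$ is zero, and hence
$s=0$.
\end{proof}

\section{Triples with a given kernel}

Let $F$ be the kernel of $E\to T$, and put $V=E|_D$. Let $\PP(F)\to S$ be the
bundle of lines in $F$. The subbundle $T(-D)\subset F|_D$ defines a curve
$\widetilde D\subset\PP(F)$ that maps isomorphically onto $D$.

\begin{lemma}\label{normalbundle}
The normal bundle of $\widetilde D$ in $\PP(F)$ is $V\otimes T^\vee(D)$. Its
projection to the normal bundle of $D$ in $S$ is, up to a nonzero scalar, the
surjection in \textup{(\ref{normal})}.
\end{lemma}

\begin{proof}
On $\PP(F)$, the composition $\SO(-1)\to F\to E$ is a section of $E\otimes\SO(1)$.
In the local frames used above, with homogeneous coordinates $y_1,\dots,y_r$, this
section is $(zy_1,y_2,\dots,y_r)$. It vanishes transversally along
$\widetilde D=\{z=y_2=\dots=y_r=0\}$, and nowhere else. Its derivative identifies
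the normal bundle with $(E\otimes\SO(1))|_{\widetilde D}=V\otimes T^\vee(D)$.

The same formula shows that the directions tangent to the fibers of $\PP(F)$
correspond to $G\otimes T^\vee(D)$. So the two surjections onto $\SO_D(D)$ have the
same kernel.
\end{proof}

Let $\SH_F$ be the locally closed subscheme of the Hilbert scheme of $\PP(F)$ that
parametrizes curves mapping isomorphically onto members of $\Lambda^0$.

\begin{corollary}\label{fiber}
If $q$ is transverse, then the dimension of $\SH_F$ at $\widetilde D$ is at most
\[
\dim\Lambda-u-(r-1)K_S\cdot D .
\]
\end{corollary}

\begin{proof}
The tangent space of $\SH_F$ consists of the sections of the normal bundle of
$\widetilde D$ whose image in $H^0(\SO_D(D))$ lies in $W$. By lemma
\ref{normalbundle} and transversality, its dimension is
$\dim W+\chi(G\otimes T^\vee(D))$. We have $\chi(G^\vee\otimes T)=u$, so Serre
duality gives
\[
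\chi(G\otimes T^\vee(D))=-\chi(G^\vee\otimes T\otimes K_S)=-u-(r-1)K_S\cdot D .
\qedhere
\]
\end{proof}

\section{Proof of theorem I}

We prove the theorem in a form that can be iterated. Let $B$ be an irreducible
variety that parametrizes a family $(E_b)$ of stable vector bundles and dominates
$\FM$. Such families exist: take an open subset of the Quot scheme used to
construct $\FM$.

Apply lemma \ref{restrict} to proposition \ref{quot} and lemma \ref{main}. On a
dense open subset of $B\times\Lambda$, the scheme $Q_t(E_b|_D)$ is smooth and
irreducible of dimension $u$, and it contains a transverse surjection. After
shrinking this open subset, the triples $(b,D,q)$ over it with $q$ surjective form
an irreducible variety $B'$. It is an open subset of a relative Quot scheme, so it
carries the family of kernels. We obtain a morphism $B'\to\FM'$.

\begin{proposition}\label{dominant}
For $c_2$ sufficiently large, independently of $B$, the morphism $B'\to\FM'$ is
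dominant.
\end{proposition}

\begin{proof}
Cutting $B$ by general hyperplanes and shrinking it, we may assume that $B\to\FM$
has finite fibers. Then $\dim B'=\dim\FM+\dim\Lambda+u$.

Choose a point $y=(b,D,q)\in B'$ with $q$ transverse. Let $F$ be its kernel, and
let $\Phi$ be the reduced fiber of $B'\to\FM'$ through $y$. Since $F$ is simple, the
family of kernels is constant locally on $\Phi$, by an isomorphism that is unique
up to scalars. Sending a triple to its curve $\widetilde D$ thus defines a morphism
$\Phi\to\SH_F$. This morphism has finite fibers, because $\widetilde D$ determines
$D$, $q$ and the isomorphism class of $E_b$.

So corollary \ref{fiber} bounds the dimension of $\Phi$ at $y$. It follows that the
image of $B'$ has dimension at least
\[
\dim\FM+2u+(r-1)K_S\cdot D .
\]
By (\ref{dimdiff}) this is $\dim\FM'$. Since $\FM'$ is irreducible, the morphism is
dominant. This proves the proposition, and with it theorem I.
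\end{proof}

\chapter{Curves on the moduli space}

\section{Curves through one point (proof of theorem II)}

Let $L'$ be the determinant for which we want to prove theorem II. Put
$\Lambda=|D|$ and $L=L'+D$. Increasing $t$ by one increases $u$ by $r$, so we can
choose $t$ with $1\leq u\leq r$. Then the hypothesis of theorem II implies $(*)$.
As $c_2$ varies, $\FM'$ runs through all the moduli spaces with determinant $L'$ and
large second Chern class.

By proposition \ref{dominant}, a general point of $\FM'$ comes from a general
triple $(E,D,q)$. By lemma \ref{restrict} and corollary \ref{curves}, the point $q$
lies on a smooth connected curve $\Gamma\subset Q_t(E|_D)$ of genus $(g-1)r^g+1$
and gonality at most $r^g$. The surjections form a dense open subset of $\Gamma$,
and this subset maps to $\FM'$. It remains to show that the map is injective.

Let $F_1,F_2\subset E$ be two of the kernels, and let $\varphi:F_1\to F_2$ be an
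isomorphism. Its restriction to $E(-D)$ is a section of $(\End E)(D)$. Since
$H^0(\ad E(D))=0$, the map $\varphi$ is multiplication by a rational function $f$.
Both $\det F_1$ and $\det F_2$ are equal to the subsheaf $L(-D)\subset L$. So
$f^r=\det\varphi$ has neither zeros nor poles, and $f$ is constant. Therefore
$F_1=F_2$ as subsheaves of $E$, and the two quotients coincide. This proves theorem
II. \qed

\section{Curves through two points (proof of theorem III)}

In this section $p_g(S)>0$. The upper bound comes from iterating theorem I. The
lower bound comes from a holomorphic two-form of large rank on the moduli space.

\begin{proposition}\label{upper}
There is a constant $C$ such that $\conngon\FM(L,c_2)\leq C^{c_2}$ for all
sufficiently large $c_2$.
\end{proposition}

\begin{proof}
Choose a very ample divisor $A$ such that $\Lambda=|rA|$ satisfies the inequality
of theorem II. Choose $t$ with $1\leq u\leq r$. If $F$ is one of our kernels, then
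$F(A)$ is slope stable and has determinant $L$ again. By (\ref{dimdiff}), its second
Chern class is $c_2+a$, where
\[
2ra=2u+(r-1)K_S\cdot D .
\]
We have $a>0$, because $K_S\cdot D\geq0$.

Let $d(c_2)$ be the least value of $\irr B$, taken over the irreducible varieties
$B$ that carry a family of stable bundles and dominate $\FM(L,c_2)$. By lemma
\ref{dominate}, it is enough to find a constant $N$ such that
$d(c_2+a)\leq N\,d(c_2)$ for all large $c_2$.

Fix a nonempty open substack $\SU\subset\SB$ of finite type. For $(D,V)\in\SU$,
consider the Quot scheme of quotients of $V$ of rank one and degree $t$. One fixed
multiple of $A$ embeds all these schemes in projective space, by Grothendieck's
embedding in a Grassmannian followed by the Pl\"ucker embedding. They form a bounded
family, so the degrees of their irreducible components are bounded by a number $N$.
Neither $\SU$ nor $N$ depends on $c_2$.

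Now take $B$ with $\irr B=d(c_2)$, and form $B'$. Let $k$ be the function field of
$B\times\Lambda$. The embedding just described is defined over any field of
definition of $(D,V)$. By lemma \ref{restrict}, the generic fiber of
$B'\to B\times\Lambda$ is therefore an open subset of a projective variety over $k$
of dimension $u$ and degree at most $N$. A general linear projection over $k$ gives a
dominant rational map
\[
B'\dashrightarrow B\times\Lambda\times\PP^u
\]
of degree at most $N$. Hence $\irr B'\leq N\irr B$. By proposition \ref{dominant},
the family of bundles $F(A)$ on $B'$ dominates $\FM(L,c_2+a)$.
\end{proof}

The next lemma uses traces of holomorphic forms, following Mumford \cite{Mum}.
Alzati and Pirola \cite{AP} used products of such forms to bound the degree of
irrationality. We compare two fibers of the map to $\PP^1$, which gives a bound for
the connecting gonality. For related results on hyperk\"ahler manifolds see \cite{V}.

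\begin{lemma}\label{twoform}
Let $X$ be a smooth projective variety with a holomorphic two-form $\sigma$ of
generic rank $2m$. Then $\conngon X\geq m+1$.
\end{lemma}

\begin{proof}
Let $k=\conngon X$, and take a family as in (\ref{family}). For each $j\geq1$, the
trace of $f^*\sigma^j$ under $\pi$ is a holomorphic form on $R\times\PP^1$. Since
$\PP^1$ has no holomorphic one-forms, this trace is pulled back from $R$.

The variety $\SC\times_R\SC$ is irreducible, and it is finite over
$R\times\PP^1\times\PP^1$. Choose a general point $(s,z,z')$ of the latter. At each of
the $k^2$ points above it, the covering is \'etale and the map to $X\times X$ is a
submersion.

Pull back $f^*\sigma$ by the $k$ local inverses of $\pi$ near $(s,z)$, and by the $k$
local inverses near $(s,z')$. We obtain two-forms $\alpha_1,\dots,\alpha_k$ and
$\beta_1,\dots,\beta_k$ on the tangent space at $(s,z,z')$. By the first paragraph,
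\[
\sum_i\alpha_i^j=\sum_i\beta_i^j\qquad\text{for all }j\geq1 .
\]
Forms of even degree commute, so Newton's identities give an equality of polynomials
$\prod_i(\lambda-\alpha_i)=\prod_i(\lambda-\beta_i)$. Setting $\lambda=\alpha_1$, we get
\begin{equation}\label{product}
(\alpha_1-\beta_1)\wedge\dots\wedge(\alpha_1-\beta_k)=0 .
\end{equation}

Each factor is the pullback of $p_1^*\sigma-p_2^*\sigma$ by a submersion to a general
point of $X\times X$, so it has rank $4m$. By the Lefschetz theorem for exterior
algebras, the product with a two-form of rank $4m$ is injective on forms of degree
less than $2m$. If $k\leq m$, the product (\ref{product}) would therefore be nonzero.
\end{proof}

\begin{proposition}\label{lower}
There is a constant $h$ such that, for all sufficiently large $c_2$, a smooth
projective model $X$ of $\FM(L,c_2)$ has a holomorphic two-form of generic rank at
least $\dim X-h$.
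\end{proposition}

\begin{proof}
Fix a nonzero $\omega\in H^0(K_S)$, with divisor $\Sigma$, possibly empty. We use the
two-form of Mukai \cite{Mu} and Tyurin \cite{T}; see \cite[Chapter 10]{HL}. At a stable
bundle $E$ with $H^2(\ad E)=0$ it is given by
\[
\sigma(v,w)=\int_S\tr(v\cup w)\,\omega,\qquad v,w\in H^1(\ad E).
\]

We recall why it extends to $X$. Take a smooth projective variety $X'$ and a
generically finite surjection $X'\to X$ such that a dense open subset of $X'$ carries
the corresponding family of bundles. Extend the family to a coherent sheaf on
$X'\times S$. The trace of the square of its Atiyah class has a K\"unneth component in
$H^0(\Omega^2_{X'})\otimes H^2(\SO_S)$. Pairing this component with $\omega$ gives a
holomorphic two-form on $X'$. On a dense open subset it is a nonzero constant multiple
of the pullback of $\sigma$. Its trace to $X$ is holomorphic, and is again a nonzero
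multiple of $\sigma$.

By Serre duality, the kernel of $\sigma$ at $E$ is the kernel of the map
$H^1(\ad E)\to H^1(\ad E\otimes K_S)$ given by $\omega$. So its dimension is at most
$h^0(\Sigma,\ad E\otimes K_S|_\Sigma)$.

Fix one slope stable bundle $E_0$ of rank $r$ and determinant $L$, and put
$h=h^0(\Sigma,\ad E_0\otimes K_S|_\Sigma)$. Take the kernel of a surjection from $E_0$
onto $c_2-c_2(E_0)$ distinct points outside $\Sigma$. It is a slope stable sheaf in
$\FM(L,c_2)$, and it agrees with $E_0$ near $\Sigma$. By semicontinuity and the
irreducibility of $\FM(L,c_2)$, a general $E$ satisfies
$h^0(\Sigma,\ad E\otimes K_S|_\Sigma)\leq h$.
\end{proof}

Lemma \ref{twoform} and proposition \ref{lower} give
\[
\conngon\FM(L,c_2)\ \geq\ \tfrac12\big(\dim\FM(L,c_2)-h\big)+1 .
\]
By theorem \ref{glo}, the right hand side is $rc_2-b$ for a constant $b$. Together with
proposition \ref{upper} and lemma \ref{dominate}, this proves theorem III. \qed

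\end{document}
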